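\documentclass[12pt, twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ent}{\mathcal{F}}
\newcommand{\St}{\mathcal{X}}
\newcommand{\Rel}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cell Swelling by Osmosis without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free boundary problem for a cell swelling by osmosis is studied without radial symmetry. In every dimension $n\ge2$ and for every initial state of finite energy, the combination of the Almgren--Taylor--Wang and Jordan--Kinderlehrer--Otto schemes converges, along subsequences, to a global weak solution. Convergence of the perimeters is not assumed. Weak solutions agree with a classical solution as long as the latter exists, and an example shows that uniqueness fails in general.
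\end{abstract}

\section{Introduction}

In this article, solutions of a model for osmotic cell swelling are constructed for all time and for cells of any shape. The model is that of Zaal \cite{Zaal}, who treated it as a gradient flow when the cell is a ball and the concentration is radial. The aim is to remove this restriction, and to find out how much of the uniqueness in the radial theory survives.

\subsection{The model and earlier results}

A solute with concentration $u$ and total mass $1$ diffuses in a cell $\Omega(t)\subset\R^n$. The membrane retains the solute, and is moved by surface tension and osmotic pressure. After scaling,
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\partial_t u&=\kappa\Delta u &\quad&\text{in }\Omega(t),\\
-\kappa\,\partial_\nu u&=uV &&\text{on }\partial\Omega(t),\\
V&=H+u &&\text{on }\partial\Omega(t).
\end{aligned}\right.
\end{equation}
Here $\kappa>0$, $\nu$ is the outer normal, $V$ is the normal velocity, and $H$ is the mean curvature, which is negative for balls.

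For radial data, \cite{Zaal} gives a unique minimizing movement, which is a weak solution and depends continuously on the data. Regularity and large time behaviour of radial solutions are studied in \cite{Zaal2}. Without symmetry, Lippoth and Prokert obtained classical solutions for a short time \cite{LP1}, and stability of the equilibria of a two-phase version \cite{LP2}. Short time results for related models can be found in \cite{LPP,Eden}. No unconditional global existence theorem for general initial data appears to be known.

\subsection{Mathematical formulation}

The energy of a set $E$ with a mass profile $u$ vanishing outside $E$ is
\[
\Phi(E,u)=P(E)+\Ent(u),\qquad \Ent(u)=\int u\log u\ud x,
\]
where $P$ is the perimeter. Given a time step $h$ and a state $(F,f)$, the next state is a minimizer of
\begin{equation}\label{eq:scheme}
(E,u)\mapsto\Phi(E,u)+\frac1h\int_{E\triangle F}\mathrm{dist}(x,\partial F)\ud x+\frac{W_2^2(u,f)}{2\kappa h},
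\end{equation}
where $W_2$ is the Wasserstein distance. This combines the scheme of \cite{ATW,LS} for mean curvature flow with that of \cite{JKO} for diffusion. The combination is suggested in \cite[\S1]{Zaal}, where the limit $h\downarrow0$ is identified as the obstacle. The following will be shown for every $n\ge2$.
\begin{itemize}
\item For every initial state of finite energy, the scheme converges along subsequences to a global weak solution (Theorem \ref{th:existence}). This solution satisfies the equations in a distributional sense, as well as De Giorgi's dissipation inequality with the sharp constants.
\item Every weak solution coincides with a classical solution with the same data for as long as the latter exists (Theorem \ref{th:weakstrong}).
\item The unconditional uniqueness of the radial theory is false without symmetry (Theorem \ref{th:nonunique}).
\end{itemize}

The limit is delicate even without solute, because two sheets of the boundary may collapse onto each other. In \cite{LS} this is excluded by assuming that the perimeters converge. Hensel and Laux \cite{HL} instead record the lost area in a varifold, and prove weak--strong uniqueness with the relative energy method of \cite{FHLS}. Laux and Poiatti \cite{LPoi} obtain such solutions from a modified scheme in dimensions two and three. Recently, De Gennaro and Stuvard \cite{DS} showed that for $n\le7$ the original scheme converges unconditionally to a Brakke flow. The solution concept and the relative energy used below are modelled on \cite{HL}. The device of obtaining the sharp dissipation by comparing each step with a smooth deformation of the previous one appears in \cite{DS}.

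The proof in \cite{DS} rests on a curvature bound at scale $\sqrt h$, and all arguments for this scheme start from uniform density estimates. Neither can be expected for \eqref{eq:scheme}: a ball of radius $r$ with concentration $\frac{n-1}{r}$ is in equilibrium, however small $r$ is. Moreover, the energy does not control the trace of $u$ on the membrane. The main new ingredient is a \emph{relative} density estimate, which allows very small components but forces them to be sparse. It implies that most of the membrane is flat at scale $h$, which turns out to be enough in every dimension. The trace of $u$ is never used.

Two limitations should be stated. The limiting varifold is not shown to be integral, or to be carried by the boundary of the limiting set, after the classical solution has ceased to exist. Also, only the entropy $u\log u$, which gives \eqref{eq:model}, is treated, and not the more general integrands allowed in \cite{Zaal}.

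Discrete solutions are constructed in Section \ref{s:discrete}. Section \ref{s:flat} contains the density estimate and the flatness theorem. These are used in Section \ref{s:dissipation} to compare the second term of \eqref{eq:scheme} with the squared $L^2$ norm of a normal velocity. The limit is taken in Section \ref{s:weak}, and Section \ref{s:unique} deals with uniqueness.

\section{Construction of discrete solutions}\label{s:discrete}

\subsection{Sets and mass profiles}

Throughout, $n\ge2$ and $q=\frac{n-1}{n}$. Standard facts on sets of finite perimeter are taken from \cite{Maggi}, and on optimal transport from \cite{AGS}. Sets that differ by a null set are identified. The reduced boundary of $E$ is $\partial^*E$, with outer normal $\nu_E$, and $\partial E$ denotes the support of the perimeter measure $P(E;\cdot)$. The distance to $\partial E$ is $d_E$, and $s_E$ is the signed distance, negative inside $E$. The measure $\mu_E$ on $\R^n\times\Sph$ is defined by
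\[
\int g\ud\mu_E=\int_{\partial^*E}g(x,\nu_E(x))\ud\Hn .
\]
The isoperimetric inequality reads $P(E)\ge\gamma_n|E|^q$ with $\gamma_n=n|B_1|^{1/n}$. If $a(\rho)=|G\cap B_\rho(x)|$, then for almost every $\rho$
\begin{equation}\label{eq:cut}
\begin{aligned}
P(G\cap B_\rho(x))&=P(G;B_\rho(x))+a'(\rho),\\
P(G\setminus B_\rho(x))&=P(G)-P(G;B_\rho(x))+a'(\rho).
\end{aligned}
\end{equation}
The following classical argument will be used several times.

\begin{lem}\label{th:ode}
Let $P(G)<\infty$ and $x\in\partial G$. If $P(G)\le P(G\setminus B_\rho(x))+\frac12\gamma_na(\rho)^q$ for almost every $\rho<\rho_0$, then $a(\rho)\ge4^{-n}|B_\rho|$ for all $\rho\le\rho_0$.
\end{lem}
\begin{proof}
By \eqref{eq:cut}, $\gamma_na^q\le2a'+\frac12\gamma_na^q$. Since $a>0$, this gives $(a^{1/n})'\ge\frac14|B_1|^{1/n}$.
\end{proof}

Let $0<|S|<\infty$ and $m=\int_Su$. Convexity of $z\log z$ and Jensen's inequality give
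\begin{gather}
\int_Su\log u\ge m\log\frac m{|S|},\label{eq:jensen}\\
\Ent\Big(u+\frac{m'}{|S|}\chi_S\Big)-\Ent(u)\le m'\Big(1+\log\frac{m+m'}{|S|}\Big)\quad\text{for }m'\ge0.\label{eq:add}
\end{gather}

The state space $\St$ consists of the pairs $(E,u)$ where $E$ has finite measure and perimeter, and $u$ is a probability density that vanishes outside $E$ and has $\Ent(u)<\infty$. By \eqref{eq:jensen},
\[
\Ent(u)\ge-\log|E|\ge-\tfrac1q\log\big(P(E)/\gamma_n\big),
\]
and clearly $u\log u\ge-\chi_E$. Hence $\Phi$ is bounded below, and $P(E)$, $|E|$ and $\int u|\log u|$ are bounded on its sublevels. In particular, the profiles in a sublevel are equi-integrable.

\begin{lem}\label{th:compact}
Let $(E_j,u_j)\in\St$ have bounded energy, and let $\{u_j\}$ be tight. Then, along a subsequence, $\chi_{E_j}\to\chi_E$ in $L^1_{loc}$ and $u_j\rightharpoonup u$ in $L^1$, with $(E,u)\in\St$. Both $P$ and $\Ent$ are lower semicontinuous under this convergence.
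\end{lem}
\begin{proof}
The subsequence exists by $BV$ compactness and the Dunford--Pettis theorem. By equi-integrability, $\int_{B_R\setminus E}u_j\le\int_{B_R\cap E_j\setminus E}u_j\to0$, so $u$ vanishes outside $E$. The entropy in $B_R$ is lower semicontinuous by convexity. The entropy outside $B_R$ is at least $m_j\log(m_j/|E_j|)$, where $m_j=\int_{\R^n\setminus B_R}u_j$ is uniformly small for large $R$. Lower semicontinuity of $P$ is standard.
\end{proof}

\subsection{The variational formulation}

Let $(F,f)\in\St$ with $F$ bounded, and write
\[
D(E,F)=\frac1h\int_{E\triangle F}d_F=\frac1h\int(\chi_E-\chi_F)s_F .
\]
A minimizer of \eqref{eq:scheme} in $\St$ is called a \emph{step from} $(F,f)$. Steps exist by Lemma \ref{th:compact}, since a bound on $W_2(u,f)$ gives tightness and the last two terms of \eqref{eq:scheme} are lower semicontinuous. Lemma \ref{th:linfty} will show that $E$ is again bounded if $h\le h_0(n,\kappa)$, so the procedure can be iterated.

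\begin{defin}\label{def:prepared}
States $(E_0^h,u_0^h)\in\St$ with $E^h_0$ bounded are \emph{well prepared} for $(E_0,u_0)\in\St$ if, as $h\downarrow0$,
\[
|E_0^h\triangle E_0|+\|u_0^h-u_0\|_{L^1}+|\Phi(E_0^h,u_0^h)-\Phi(E_0,u_0)|+|\{d_{E_0^h}\le\sqrt h\}|\to0 .
\]
\end{defin}

If $E_0$ is bounded and $|\partial E_0|=0$, the state $(E_0,u_0)$ itself can be used. In general, take bounded smooth sets $E^j$ with $|E^j\triangle E_0|\to0$ and $P(E^j)\to P(E_0)$, let $u^j$ be $u_0\chi_{E^j}$ normalized to mass $1$, and let $j=j(h)\to\infty$ slowly enough. Thus every state in $\St$ has well prepared approximations.

Starting from $(E_0^h,u_0^h)$, let $(E_k,u_k)$ be any step from $(E_{k-1},u_{k-1})$. The \emph{discrete solution} is $(E^h(t),u^h(t))=(E_k,u_k)$ for $kh\le t<(k+1)h$. Write
\[
\Phi_k=\Phi(E_k,u_k),\qquad D_k=D(E_k,E_{k-1}),\qquad L_k=\frac{W_2^2(u_k,u_{k-1})}{2\kappa h}.
\]
Comparison with the previous state gives
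\begin{equation}\label{eq:apriori}
\Phi_k+D_k+L_k\le\Phi_{k-1},\qquad\text{and so}\qquad\sum_{k\ge1}(D_k+L_k)\le C,
\end{equation}
uniformly for small $h$.

\section{Density estimates and flatness}\label{s:flat}

In this section $(E,u)$ is a step from $(F,f)$, and $T:\R^n\to\overline F$ is a Borel version of the optimal transport map from $u$ to $f$. Until Section \ref{ss:flat}, the constants $c,C>0$ depend only on $n$ and $\kappa$. The phrase `for small $h$' refers to a threshold that depends only on $n$, $\kappa$ and the parameters named in the statement. Set
\[
\eta=h^{1/(n+2)},\qquad\ell=\frac\eta{32n},\qquad\Lambda=\{x:|x-T(x)|>\eta\}.
\]
Note that $\eta^{-n}=\eta^2/h\to\infty$ as $h\downarrow0$.

\subsection{Moving mass}

Suppose that a part $w_1\le u$ of the mass is removed and redistributed in a set $S$. Coupling the redistributed mass independently to $T_\#w_1$ shows that $W_2^2(\cdot,f)$ increases by at most
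\begin{equation}\label{eq:move}
\int w_1(x)\sup_{z\in S}\big(|z-T(x)|^2-|x-T(x)|^2\big)\ud x .
\end{equation}
If several parts are moved at once, these bounds add up. The first lemma says that mass which has travelled far is better placed in a small new cell closer to where it came from.

\begin{lem}\label{th:long}
Let $0<\sigma\le2^{-n}$. For small $h$, every $x_0\in\R^n$ and every Borel set $A\subset E\cap\Lambda\cap B_\ell(x_0)$, there is a union $S\subset B_\eta(x_0)$ of at most $2n$ balls with $|S|\le\sigma|A|$, and a probability density $w$ vanishing outside $(E\setminus A)\cup S$, such that
\[
\Ent(w)+\frac{W_2^2(w,f)}{2\kappa h}\le\Ent(u)+\frac{W_2^2(u,f)}{2\kappa h}-\frac{c\eta}h\int_Au\,|x-T(x)|+C\eta^{-n}|A| .
\]
\end{lem}
\begin{proof}
Let $e_1,\dots,e_{2n}$ be the coordinate vectors and their negatives. Split $A$ into sets $A_j$ on which $(T(x)-x)\cdot e_j\ge|T(x)-x|/\sqrt n$, and put $m_j=\int_{A_j}u$. Indices with $m_j=0$ are ignored. With $t=\eta/(4\sqrt n)$, the balls $B_\ell(x_0+te_j)$ lie in $B_\eta(x_0)$, and are disjoint from each other and from $B_\ell(x_0)$.

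For $x\in A_j$ and $z\in B_\ell(x_0+te_j)$ one has $|z-x-te_j|\le2\ell=t/(4\sqrt n)$. Therefore
\[
(z-x)\cdot(T(x)-x)\ge\frac{3\eta}{16n}|T(x)-x|,\qquad|z-x|^2\le2t^2\le\frac\eta{8n}|T(x)-x|,
\]
and so
\begin{equation}\label{eq:gain}
|z-T(x)|^2-|x-T(x)|^2\le-\frac\eta{4n}|x-T(x)| .
\end{equation}
A ball of volume $\sigma|A_j|$ has radius at most $\ell/2$. Averaging over centres in $B_{\ell/2}(x_0+te_j)$ gives such a ball $S_j\subset B_\ell(x_0+te_j)$ on which the mean of $u$ is at most $C\eta^{-n}$. Let $w$ be obtained by moving the mass in $A_j$ to $S_j$, spread uniformly. By \eqref{eq:jensen} and \eqref{eq:add}, this changes the entropy by at most
\begin{align*}
m_j\Big(1+\log\Big(C\eta^{-n}+\frac{m_j}{\sigma|A_j|}\Big)-\log\frac{m_j}{|A_j|}\Big)
\le\Big(1+\log\frac1\sigma\Big)m_j+C\eta^{-n}|A_j| .
\end{align*}
Since $m_j\le\eta^{-1}\int_{A_j}u|x-T(x)|$ and $\eta^2/h\to\infty$, the first term is absorbed by the gain in transport cost given by \eqref{eq:move} and \eqref{eq:gain}.
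\end{proof}

\begin{lem}\label{th:linfty}
For small $h$, $|s_F|\le2\eta$ on $\partial E$. In particular, $E$ is bounded.
\end{lem}
\begin{proof}
Suppose that $x_0\in\partial E$ and $s:=s_F(x_0)>2\eta$. For $\rho\le\ell$, the set $A=E\cap B_\rho(x_0)$ lies in $\Lambda$. Apply Lemma \ref{th:long}, and use $((E\setminus A)\cup S,w)$ as a competitor. Note that $s_F\ge s/2$ on $A$, $s_F\le2s$ on $S$, and $P(S)\le C\sigma^q|A|^q$. With $\sigma=\sigma(n)$ small, it follows for small $h$ that
\begin{equation}\label{eq:far}
P(E)\le P(E\setminus B_\rho(x_0))+\frac{\gamma_n}2|A|^q-\frac\eta{4h}|A| .
\end{equation}
Lemma \ref{th:ode} gives $|A|\ge c\rho^n$. Since $P(E\setminus B_\rho(x_0))\le P(E)+C\rho^{n-1}$, taking $\rho=\ell$ in \eqref{eq:far} yields $\eta^2\le Ch$. This is false for small $h$.

If $s_F(x_0)<-2\eta$, the competitor $(E\cup B_\rho(x_0),u)$ gives \eqref{eq:far} with $E$ replaced by its complement, and the same contradiction follows. Finally, a set with finite measure and bounded boundary is bounded.
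\end{proof}

It follows that at scales comparable to $h$, the last two terms of \eqref{eq:scheme} are of lower order.

\begin{lem}\label{th:local}
Let $R\ge1$, $0<\delta<1$ and $r=Rh$. For small $h$ the following holds for all $x_0\in\partial E$. Let $(G,w)\in\St$ with $G\triangle E\subset B_r(x_0)$. Suppose that $w$ is obtained from $u$ by redistributing the mass $tu\chi_A$ within $B_r(x_0)$, where $0\le t\le1$ and $A\subset E\cap B_r(x_0)$. Then
\[
\Phi(E,u)\le\Phi(G,w)+\frac\delta r|G\triangle E|+\delta t\Big(\int_Au+|A|^q\Big).
\]
\end{lem}
\begin{proof}
By Lemma \ref{th:linfty}, $|s_F|\le3\eta$ on $B_\eta(x_0)$. Hence $D(G,F)-D(E,F)\le\frac{3\eta R}r|G\triangle E|$.

Apply Lemma \ref{th:long} to $A\cap\Lambda$ with $\sigma=2^{-n}$, and use the resulting density, together with the set $E\cup S$, as a competitor. This gives
\[
\frac{c\eta}h\int_{A\cap\Lambda}u|x-T(x)|\le C|A|^q+\frac{C\eta}h|A| .
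\]
Since $|A|\le Cr|A|^q$, it follows from \eqref{eq:move} that
\begin{align*}
\frac{W_2^2(w,f)-W_2^2(u,f)}{2\kappa h}&\le\frac{2Rt}\kappa\int_Au\,\big(|x-T(x)|+r\big)\\
&\le CRt\Big((\eta+r)\int_Au+\Big(\frac h\eta+r\Big)|A|^q\Big).
\end{align*}
As $\eta$, $r$ and $h/\eta$ tend to zero, the claim follows from the minimality of $(E,u)$.
\end{proof}

\subsection{The relative density estimate}

For $x\in\partial E$ and $r=Rh$, write $a(\rho)=|E\cap B_\rho(x)|$ and $m=\int_{B_r(x)}u$. It is essential that the constants in the next lemma do not depend on $R$.

\begin{lem}\label{th:density}
There is a $c_0=c_0(n,\kappa)\in(0,1)$ such that, given $R\ge1$, for small $h$, all $x\in\partial E$ and all $0<\rho\le r$,
\begin{gather}
|B_\rho(x)\setminus E|\ge c_0\rho^n,\qquad c\,a(\rho)^q\le P(E;B_\rho(x))\le C\rho^{n-1},\label{eq:outer}\\
a(\rho)\ge c_0\min\{\rho^n,a(r)\}.\label{eq:inner}
\end{gather}
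In particular, $|\partial E|=0$.
\end{lem}
\begin{proof}
Lemma \ref{th:local} is used with a small $\delta=\delta(n,\kappa)$, and all balls are centred at $x$. The competitor $(E\cup B_\rho,u)$ gives
\[
P(E)\le P(E\cup B_\rho)+C\delta|B_\rho\setminus E|^q .
\]
The first inequality in \eqref{eq:outer} follows from Lemma \ref{th:ode} for the complement of $E$, and the last one from \eqref{eq:cut}. The middle one is then the relative isoperimetric inequality.

Next, write $a=a(r)$. It will be shown that
\begin{equation}\label{eq:pressure}
m\le Ca^q .
\end{equation}
Choose $\rho\le r$ with $|B_\rho|=a$, and let $S=B_\rho\setminus E$ and $t=|S|/(4a)$. By \eqref{eq:outer}, $c\le t\le\frac14$. Add $B_\rho$ to the set, and move the mass $tu\chi_{B_r}$ to $S$, spread uniformly. By \eqref{eq:jensen}, the entropy changes by at most
\[
-t\int_{B_r}u\log u+tm\log\frac m{4a}\le-tm\log4 .
\]
Lemma \ref{th:local} gives $tm(\log4-\delta)\le Ca^q$, which proves \eqref{eq:pressure}.

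Now let $\eps\le\frac12$, and let $\rho$ be such that $a(\rho)\le\eps a$. Remove $A=E\cap B_\rho$ from the set, and spread its mass $m_A$ uniformly over $S=(E\cap B_r)\setminus A$. Note that $|S|\ge a/2$. By \eqref{eq:jensen} and \eqref{eq:add}, the change in entropy plus $\delta m_A$ is at most
\[
m_A\Big(1+\delta+\log\frac{m|A|}{m_A|S|}\Big)\le e^\delta\frac{m|A|}{|S|}\le Ca^{-1/n}|A|\le C\eps^{1/n}|A|^q .
\]
Here $y(1+\log(b/y))\le b$ and \eqref{eq:pressure} were used. Lemma \ref{th:local} yields
\[
P(E)\le P(E\setminus B_\rho)+C(\eps^{1/n}+\delta)a(\rho)^q .
\]
Fix $\eps$ and $\delta$ so small that Lemma \ref{th:ode} applies. Then $a(\rho)\ge c\rho^n$ as long as $a(\rho)\le\eps a$, which is \eqref{eq:inner}. The last claim follows from Lebesgue's density theorem.
\end{proof}

Where there is little solute, the membrane is almost area minimizing.

\begin{lem}\label{th:almost}
Let $R\ge1$ and $0<\sigma<1$. For small $h$, all $x\in\partial E$ and all $G$ with $G\triangle E\subset B_r(x)$,
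\[
P(E)\le P(G)+\frac\sigma r|G\triangle E|+C\sigma^qa(r)^q+\Big(1+\log\frac1\sigma\Big)m .
\]
\end{lem}
\begin{proof}
Add to $G$ a ball of volume $\sigma a(r)$ centred at $x$, and spread all the mass in $B_r(x)$ uniformly over it. By \eqref{eq:jensen}, the entropy increases by at most $m\log\frac1\sigma$. Now apply Lemma \ref{th:local} with $\delta=\sigma$.
\end{proof}

\subsection{Flatness}\label{ss:flat}

From now on it is assumed that $\Phi(F,f)\le\Phi_*$, and constants may depend on $\Phi_*$. The symbol $o(1)$ denotes a quantity that tends to zero as $h\downarrow0$, uniformly over all steps from such states.

For $M\ge1$, $\eps>0$ and $e\in\Sph$, define
\begin{gather*}
\alpha_M(G,x,e)=\sup_{|y|\le M}|s_G(x+y)-y\cdot e|+\int_{\partial^*G\cap\overline B_M(x)}|\nu_G-e|\ud\Hn,\\
Z_{M,\eps}(G)=\{x\in\partial^*G:\alpha_M(G,x,\nu_G(x))\ge\eps\}.
\end{gather*}
Then $Z^h_{M,\eps}(E):=hZ_{M,\eps}(E/h)$ is the set of points where $E$ is not flat at scale $h$.

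Three facts about perimeter minimizers in a ball are needed. They hold in every dimension \cite[Chapters 21 and 26]{Maggi}.
\begin{enumerate}[(M1)]
\item Every sequence of minimizers $G_j$ has a subsequence that converges in $L^1_{loc}$ to a minimizer $G$. The perimeter measures converge weakly, and the boundaries converge locally in the sense of Kuratowski.
\item $\partial G\setminus\partial^*G$ is relatively closed and $\Hn$-negligible.
\item If $x_j\in\partial G_j$ and $x_j\to x\in\partial^*G$, then $x_j\in\partial^*G_j$ for large $j$, and $\nu_{G_j}(x_j)\to\nu_G(x)$.
\end{enumerate}
The following property of weakly convergent nonnegative measures $\lambda_j\rightharpoonup\lambda$ is also used. If the sets $K_j$ lie in a fixed compact set, and every limit point of a sequence $y_j\in K_j$ lies in the compact set $K$, then
\begin{equation}\label{eq:portmanteau}
\limsup_j\lambda_j(K_j)\le\lambda(K).
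\end{equation}

\begin{lem}\label{th:minimal}
Given $M$, $\eps$ and $\theta>0$, there is an $R\ge8M$ such that every perimeter minimizer $G$ in $B_R$ satisfies $\Hn(Z_{M,\eps}(G)\cap\overline B_{R/4})\le\theta R^{n-1}$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $G_j$ with $R_j\to\infty$. By (M1), it may be assumed that $G_j/R_j\to G$ in $B_1$. Let $y_j\in Z_{M,\eps}(G_j)\cap\overline B_{R_j/4}$ and $y_j/R_j\to x$. Then $x\in\partial G$.

Suppose that $x\in\partial^*G$. By (M3), $\nu_{G_j}\to\nu_G(x)$ uniformly on $\partial G_j\cap B_{3M}(y_j)$. By (M1), the minimizers $G_j-y_j$ then converge in $B_{3M}$, together with their boundaries, to the half-space $\{y\cdot\nu_G(x)<0\}$. Hence $\alpha_M(G_j,y_j,\nu_{G_j}(y_j))\to0$, which is impossible.

So $x\in\partial G\setminus\partial^*G$. By (M2) and \eqref{eq:portmanteau}, $R_j^{1-n}\Hn(Z_{M,\eps}(G_j)\cap\overline B_{R_j/4})\to0$, a contradiction.
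\end{proof}

\begin{thm}\label{th:flat}
For all $M\ge1$ and $\eps>0$, $\Hn(Z^h_{M,\eps}(E))=o(1)$.
\end{thm}
\begin{proof}
Fix $\theta\in(0,1)$, take $R$ from Lemma \ref{th:minimal}, and write $r=Rh$ and $Z=Z^h_{M,\eps}(E)$. The first claim is that there is a $\tau>0$ such that, for small $h$ and $x\in\partial E$,
\begin{equation}\label{eq:light}
a(r)\ge\theta r^n,\quad m\le\tau r^{n-1}\qquad\Longrightarrow\qquad\Hn(Z\cap B_{r/4}(x))\le2\theta r^{n-1}.
\end{equation}
If not, take counterexamples with $\tau_j,h_j\to0$, and let $G_j=(E_j-x_j)/h_j$. By \eqref{eq:outer}, a subsequence converges in $L^1(B_R)$ to a set $G$. By Lemma \ref{th:almost}, there are $\delta_j\to0$ such that
\[
P(G_j;B_R)\le P(G';B_R)+\delta_j\qquad\text{whenever }G'\triangle G_j\Subset B_R .
\]
Glue a competitor $G''$ for $G$ inside $B_\rho$ to $G_j$ outside $B_\rho$. After passing to a further subsequence, this gives $\limsup_jP(G_j;B_\rho)\le P(G'';B_\rho)$ for almost every $\rho$ with $G''\triangle G\Subset B_\rho\Subset B_R$. Hence $G$ minimizes perimeter in $B_R$, and the perimeters converge. By Reshetnyak's continuity theorem, $\mu_{G_j}\rightharpoonup\mu_G$ in $B_R\times\Sph$.

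Lemma \ref{th:density}, with $2R$ in place of $R$, gives
\[
|B_\rho(y)\setminus G_j|\ge c_0\rho^n,\qquad|B_\rho(y)\cap G_j|\ge c_0\min\{\rho^n,\theta R^n\}
\]
for $y\in\partial G_j\cap B_R$ and $\rho\le R$. Therefore the boundaries converge in $B_R$. Since $0\in\partial G_j$, it follows that $s_{G_j}\to s_G$ uniformly on $\overline B_{R/4+M}$. Consequently,
\[
\limsup_j\alpha_M(G_j,y_j,e_j)\le\alpha_M(G,y,e)\qquad\text{if }(y_j,e_j)\to(y,e)\text{ in }\overline B_{R/4}\times\Sph,
\]
and $\alpha_M(G,\cdot,\cdot)$ is upper semicontinuous. Apply \eqref{eq:portmanteau} to the measures $\mu_{G_j}$ and the subsets of $\overline B_{R/4}\times\Sph$ where $\alpha_M\ge\eps$. Together with Lemma \ref{th:minimal}, this gives $\limsup_j\Hn(Z_{M,\eps}(G_j)\cap\overline B_{R/4})\le\theta R^{n-1}$. This contradiction proves \eqref{eq:light}.

Let $\{x_i\}$ be a maximal $r/4$-separated subset of $\partial E$. The balls $B_{r/4}(x_i)$ cover $\partial E$, and the overlap of the balls $B_r(x_i)$ is bounded by a dimensional constant. Let $a_i$ and $m_i$ be the volume of $E$ and the mass in $B_r(x_i)$. By \eqref{eq:outer}, $\sum a_i^q\le C$, and so $\sum a_i\le Cr$. By equi-integrability, $\sum m_i=o(1)$. There are three cases.
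\begin{itemize}
\item If $a_i<\theta r^n$, choose $\rho\in(r/2,r)$ such that \eqref{eq:cut} holds with $a'(\rho)\le2a_i/r$. Lemma \ref{th:almost} with $G=E\setminus B_\rho(x_i)$ and $\sigma=\theta$ gives
\[
P(E;B_{r/4}(x_i))\le C\theta^{1/n}a_i^q+(1+\log\tfrac1\theta)m_i .
\]
\item If $m_i>\tau r^{n-1}$, then $P(E;B_{r/4}(x_i))\le Cm_i/\tau$ by \eqref{eq:outer}.
\item Otherwise, $\Hn(Z\cap B_{r/4}(x_i))\le2\theta r^{n-1}\le2\theta^{1/n}a_i^q$ by \eqref{eq:light}.
\end{itemize}
Summing over $i$ gives $\Hn(Z)\le C\theta^{1/n}+o(1)$, where $C$ does not depend on $\theta$. Since $\theta$ is arbitrary, the theorem follows.
\end{proof}

\section{The dissipation}\label{s:dissipation}

In this section $(E,u)$ is a step from $(F,f)$, $(E',u')$ is a step from $(E,u)$, and $D'=D(E',E)$. Section \ref{s:flat} applies to both steps.

Flatness alone does not give a lower bound for $D'$. A dense cloud of tiny components of $E$ would have negligible perimeter, but could be filled in at almost no cost. Such clouds are ruled out by \eqref{eq:inner}. For $M\ge1$, let
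\begin{gather*}
Y=\{x\in\partial E:|E\cap B_{Mh}(x)|<c_0(Mh)^n\},\\
N=\{d_E\le Mh\},\qquad U=\{y:\mathrm{dist}(y,\partial E\setminus Y)\le Mh\}.
\end{gather*}

\begin{lem}\label{th:dust}
For fixed $M$, $|(E'\triangle E)\cap N\setminus U|\le o(1)(h+D')$.
\end{lem}
\begin{proof}
Let $R$ be large compared to $M$, let $r=Rh$, and let $\{x_i\}$ be a maximal $r/4$-separated subset of $Y$. The balls $B^i=B_{r/2}(x_i)$ cover $N\setminus U$. Lemma \ref{th:density} is used with $4R$ in place of $R$.

Fix $i$, and put $a=|E\cap B_{4r}(x_i)|$. Since $x_i\in Y$, \eqref{eq:inner} forces $a<(Mh)^n$ and $|E\cap B_{Mh}(x_i)|\ge c_0a$. If $z\in\partial E\cap B_{2r}(x_i)$, then $B_{4r}(z)\supset B_{Mh}(x_i)$, so \eqref{eq:inner} at $z$ gives $|E\cap B_{Mh}(z)|\ge c_0^2a$. These balls lie in $B_{4r}(x_i)$, so at most $c_0^{-2}$ of them can be disjoint. Hence
\begin{equation}\label{eq:sparse}
|(E\cup N)\cap B_r(x_i)|\le C(Mh)^n .
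\end{equation}

There is a $c_1=c_1(n)>0$ such that, for $G=E$ and for $G=E'$,
\begin{equation}\label{eq:thin}
|G\cap B_r(x_i)|\le c_1r^n\quad\Longrightarrow\quad|G\cap B^i|\le Cr\,\Hn\big(Z^h_{R/2,1}(G)\cap B^i\big).
\end{equation}
Indeed, if $z\in\partial^*G\cap B^i$ were not in $Z^h_{R/2,1}(G)$, then $G$ would contain
\[
\{y\in B_{r/2}(z):(y-z)\cdot\nu_G(z)<-h\},
\]
which has volume larger than $c_1r^n$. So all of $\partial^*G\cap B^i$ lies in $Z^h_{R/2,1}(G)$, and \eqref{eq:thin} is the relative isoperimetric inequality in $B^i$.

By \eqref{eq:sparse}, the hypothesis of \eqref{eq:thin} holds for $E$. If it fails for $E'$, then $E'\cap B_r(x_i)\setminus(E\cup N)$ has volume at least $c_1r^n/2$. On this set $d_E\ge h$, so by \eqref{eq:sparse}
\[
|N\cap B^i|\le C\Big(\frac MR\Big)^n\frac1h\int_{(E'\triangle E)\cap B_r(x_i)}d_E .
\]
Summing over $i$, and using Theorem \ref{th:flat} for both steps,
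\[
|(E'\triangle E)\cap N\setminus U|\le C(M/R)^nD'+CRh\,o(1).
\]
Let first $h\downarrow0$, and then $R\to\infty$.
\end{proof}

Since $|\partial E|=0$, the gradient $\nabla s_E$ is a unit vector almost everywhere. The flow of a vector field $X\in C_c^\infty(\R^n;\R^n)$ is denoted by $\Psi_\tau$.

\begin{thm}\label{th:dissipation}
Let $M\ge1$, let $g$ be bounded and uniformly continuous on $\R^n\times\Sph$, and let $X\in C_c^\infty(\R^n;\R^n)$. Then
\begin{gather}
|E'\triangle E|\le CMh+\frac{D'}M+o(1)(h+D'),\label{eq:volume}\\
\int(\chi_{E'}-\chi_E)\,g(x,\nabla s_E)\ud x\le D'+\frac h2\int g^2\ud\mu_E+o(1)(h+D'),\label{eq:lower}\\
D(\Psi_h(E),E)\le\frac h2\int(X\cdot\nu)^2\ud\mu_E+o(1)h .\label{eq:upper}
\end{gather}
The constant $C$ does not depend on $M$. The three terms $o(1)$ depend, respectively, on $M$, on a bound and a modulus of continuity for $g$, and on a bound for $\|X\|_{C^2}$.
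\end{thm}
\begin{proof}
Let $K\in C_c(B_{3M})$ satisfy $0\le K\le1$ and $K=1$ on $B_{2M}$, and set
\[
k(y)=\int_{\partial^*E}K\Big(\frac{y-x}h\Big)\ud\Hn(x).
\]
By \eqref{eq:outer} and the definition of $U$, $k\ge c(Mh)^{n-1}$ on $U$. Since $\int k\le C(Mh)^n$, it follows that $|U|\le CMh$. Also $|(E'\triangle E)\setminus N|\le D'/M$. With Lemma \ref{th:dust}, this proves \eqref{eq:volume}.

For \eqref{eq:lower}, take $M\ge\max\{1,\sup|g|\}$ and
\[
\phi(y)=\Big(\sgn(s_E(y))\,g(y,\nabla s_E(y))-\frac{d_E(y)}h\Big)^+ .
\]
Then $0\le\phi\le M\chi_N$, and the left hand side of \eqref{eq:lower} is at most $D'+\int_{E'\triangle E}\phi$. By Lemma \ref{th:dust}, only $\int_U\phi$ has to be estimated. By Fubini's theorem,
\[
\int_U\phi=h\int_{\partial^*E}I\ud\Hn,\qquad I(x)=\frac1h\int_U\frac{\phi(y)}{k(y)}K\Big(\frac{y-x}h\Big)\ud y\le CM^2 .
\]
In view of Theorem \ref{th:flat}, it suffices to show the following: for every $\delta>0$ there is an $\eps>0$ such that, for small $h$,
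\begin{equation}\label{eq:pointwise}
I(x)\le\tfrac12g(x,\nu_E(x))^2+\delta\qquad\text{for }x\in\partial^*E\setminus Z^h_{6M,\eps}(E).
\end{equation}
Consider any sequence of such points with $\eps,h\to0$, along which $\nu_E(x)\to e$ and $g(x,\nu_E(x))\to\gamma$. Let $G=(E-x)/h$. In $B_{6M}$, $s_G\to y\cdot e$ uniformly. So $\nabla s_G\rightharpoonup e$, and this convergence is strong in $L^2$ because $|\nabla s_G|=1$. Moreover, $\chi_G\to\chi_{\{y\cdot e<0\}}$ in $L^1$ and $\int|\nu_G-e|\ud\Hn\to0$. Hence $P(G;\cdot)$ converges weakly to $\Hn$ restricted to $e^\perp$. Along a subsequence, for almost every $y\in B_{3M}$ and with $t=y\cdot e$,
\[
\phi(x+hy)\to(\gamma\sgn t-|t|)^+,\qquad h^{1-n}k(x+hy)\to\bar k(t):=\int_{e^\perp}K(z+te)\ud z .
\]
After rescaling, the integrand of $I$ is uniformly bounded, and $\bar k(t)>0$ for $|t|\le M$. By Fatou's lemma,
\begin{align*}
\limsup I(x)&\le\int_{-M}^M\frac{(\gamma\sgn t-|t|)^+}{\bar k(t)}\int_{e^\perp}K(z+te)\ud z\ud t\\
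&=\int_{-M}^M(\gamma\sgn t-|t|)^+\ud t=\frac{\gamma^2}2 .
\end{align*}
This proves \eqref{eq:pointwise}, and with it \eqref{eq:lower}.

Finally, let $J_\tau=\det\nabla\Psi_\tau$. For smooth $\psi$, the group property of the flow gives $\partial_\tau(\psi(\Psi_\tau)J_\tau)=\Div(\psi(\Psi_\tau)J_\tau X)$. Hence
\[
\int\psi\,(\chi_{\Psi_h(E)}-\chi_E)=\int_0^h\!\int\psi(\Psi_\tau(x))\,J_\tau\,X\cdot\nu\ud\mu_E\ud\tau .
\]
Taking the supremum over $|\psi|\le d_E$ gives
\[
D(\Psi_h(E),E)\le\frac{1+O(h)}h\int_0^h\!\int d_E(\Psi_\tau(x))\,|X\cdot\nu|\ud\mu_E\ud\tau .
\]
Let $M\ge\max\{1,\sup|X|\}$. Then $d_E(\Psi_\tau(x))\le Mh$ on $\partial^*E$. Outside $Z^h_{M,\eps}(E)$ one has the better bound $\tau|X\cdot\nu_E|+\eps h+O(h^2)$. Since $\eps$ is arbitrary, \eqref{eq:upper} follows from Theorem \ref{th:flat}.
\end{proof}

\section{Weak solutions}\label{s:weak}

In the limit, the membrane is described by a nonnegative measure $\mu_t$ on $\R^n\times\Sph$, that is, an oriented varifold. Its total mass is written $|\mu_t|$. Given $\mu_t$ and $u(t)$, a function $V$ on $\R^n\times\Sph$, and vector fields $\bv$ and $X$ on $\R^n$, set
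\begin{gather*}
\delta\Phi_t(X)=\int(\Div X-\nu\cdot\nabla X\,\nu)\ud\mu_t-\int u(t)\Div X\ud x,\\
\|(V,\bv)\|_t^2=\int V^2\ud\mu_t+\frac1\kappa\int u(t)|\bv|^2\ud x,\qquad\|X\|_t=\|(X\cdot\nu,X)\|_t .
\end{gather*}

\begin{defin}\label{def:weak}
Let $(E(t),u(t))_{t\ge0}$ be a curve in $\St$ starting at $(E_0,u_0)$, with $\chi_{E(t)}$ continuous and $u(t)$ weakly continuous in $L^1$. It is a \emph{weak solution} of \eqref{eq:model} if there are a measurable family $\mu_t$ with bounded mass, and velocities $V(x,\nu,t)$ and $\bv(x,t)$ with $\int_0^\infty\|(V,\bv)\|_t^2\ud t<\infty$, such that the following hold for almost every $t$, and all smooth $g$ and $X$ with compact support in $\R^n\times[0,\infty)$.
\begin{enumerate}[(i)]
\item Compatibility of the membrane and the cell:
\begin{equation}\label{eq:W1}
\int X\cdot\nu\ud\mu_t=\int_{E(t)}\Div X .
\end{equation}
\item Transport of the cell and of the solute:
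\begin{align}
\int_{E(t)}g(t)-\int_{E_0}g(0)&=\int_0^t\Big(\int_{E(\tau)}\partial_tg+\int gV\ud\mu_\tau\Big)\ud\tau,\label{eq:W2}\\
\int u(t)g(t)-\int u_0g(0)&=\int_0^t\!\int u\,(\partial_tg+\bv\cdot\nabla g)\ud x\ud\tau .\label{eq:W3}
\end{align}
\item Balance of forces:
\begin{equation}\label{eq:W4}
\delta\Phi_t(X)=-\int V\,X\cdot\nu\ud\mu_t-\frac1\kappa\int u\,\bv\cdot X\ud x .
\end{equation}
\item Dissipation of energy:
\begin{multline}\label{eq:W5}
|\mu_t|+\Ent(u(t))+\frac12\int_0^t\|(V,\bv)\|_\tau^2\ud\tau\\
\le\Phi(E_0,u_0)+\int_0^t\Big(\delta\Phi_\tau(X)+\frac12\|X\|_\tau^2\Big)\ud\tau .
\end{multline}
\end{enumerate}
\end{defin}

\begin{rem}
Suppose that $E$ and $u$ are smooth and $\mu_t=\mu_{E(t)}$. Then
\[
\delta\Phi_t(X)=-\int_{\partial E}(H+u)X\cdot\nu+\int_E\nabla u\cdot X .
\]
So \eqref{eq:W4} contains both Fick's law $u\bv=-\kappa\nabla u$ and the law $V=H+u$, and \eqref{eq:W2}--\eqref{eq:W4} together are equivalent to \eqref{eq:model}. These are the four relations into which the problem is split in \cite{Zaal}.

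The supremum of $-\delta\Phi_t(X)-\frac12\|X\|_t^2$ over $X$ is half the squared slope of $\Phi$. Thus \eqref{eq:W5} is De Giorgi's inequality for a curve of maximal slope, in dual form. By \eqref{eq:W1}, $|\mu_t|\ge P(E(t))$, with equality only if $\mu_t=\mu_{E(t)}$. If no perimeter is lost in the limit, one therefore has a distributional solution of the kind considered in \cite{LS}.
\end{rem}

\begin{thm}\label{th:existence}
Let $n\ge2$, $\kappa>0$ and $(E_0,u_0)\in\St$, and consider any discrete solutions with well prepared initial data. Every sequence $h\downarrow0$ has a subsequence along which
\[
\chi_{E^h(t)}\to\chi_{E(t)}\ \text{in }L^1_{loc},\qquad u^h(t)\rightharpoonup u(t)\ \text{in }L^1\qquad\text{for all }t\ge0,
\]
where $(E,u)$ is a weak solution starting at $(E_0,u_0)$. In particular, a global weak solution exists for every initial state of finite energy.
\end{thm}
\begin{proof}
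Write $\chi_k=\chi_{E_k}$ and $s_k=s_{E_k}$. Theorem \ref{th:dissipation} applies to $E=E_k$, $E'=E_{k+1}$ for all $k\ge1$. By \eqref{eq:apriori}, the errors $o(1)(h+D_{k+1})$ add up to $o(1)$ on bounded time intervals. For the first step,
\[
|E_1\triangle E_0^h|\le|\{d_{E_0^h}\le\sqrt h\}|+\sqrt h\,D_1\to0 .
\]

\emph{Compactness.} By \eqref{eq:volume} and \eqref{eq:apriori}, for every $M\ge1$,
\begin{gather*}
\limsup_{h\downarrow0}|E^h(t)\triangle E^h(t')|\le CM|t-t'|+\frac CM,\\
W_2(u^h(t),u^h(t'))\le C\sqrt{|t-t'|+h}.
\end{gather*}
The second estimate shows that $\{u^h(t)\}_h$ is tight for every $t$. Lemma \ref{th:compact} and a diagonal argument give convergence at rational times. The two estimates extend this to all times, and give the required continuity of the limit. By Helly's theorem, it may also be assumed that the nonincreasing functions $\Phi(E^h(t),u^h(t))$ converge pointwise to a function $\varphi(t)$.

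Let $T_k$ be the optimal map from $u_k$ to $u_{k-1}$, and let $\bv_k=(\mathrm{id}-T_k)/h$, so that $L_k=\frac h{2\kappa}\int u_k|\bv_k|^2$. Define $\mathbf j^h(t)=u_k\bv_k$ for $kh\le t<(k+1)h$ and $k\ge1$, and $\mathbf j^h(t)=0$ for $t<h$. Define a signed measure $\lambda^h$ on $\R^n\times\Sph\times[0,\infty)$ by
\[
\int g\ud\lambda^h=\sum_{k\ge1}\int(\chi_{k+1}-\chi_k)\,g(x,\nabla s_k(x),kh)\ud x .
\]
By \eqref{eq:apriori} and \eqref{eq:volume}, these measures are bounded on bounded time intervals. Passing to a subsequence,
\[
\mu_{E^h(t)}\ud t\rightharpoonup\mu_t\ud t,\qquad\lambda^h\rightharpoonup\lambda,\qquad\mathbf j^h\rightharpoonup\mathbf j .
\]
The first limit has this form, with $|\mu_t|$ bounded, because the perimeters are bounded. Equation \eqref{eq:W1} passes to the limit. Integrating against nonnegative functions of time and using lower semicontinuity gives
\begin{equation}\label{eq:lsc}
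|\mu_t|+\Ent(u(t))\le\varphi(t)\qquad\text{for almost every }t .
\end{equation}

\emph{The velocities.} Let $g$ and $X$ be continuous, with compact support in $\{0\le\tau<t\}$. By \eqref{eq:lower} and Young's inequality,
\begin{align*}
\int g\ud\lambda-\frac12\iint g^2\ud\mu_\tau\ud\tau&\le\liminf_{h\downarrow0}\sum_{1\le k\le t/h}D_k,\\
\int X\cdot\ud\mathbf j-\frac\kappa2\iint u|X|^2\ud x\ud\tau&\le\liminf_{h\downarrow0}\sum_{1\le k\le t/h}L_k .
\end{align*}
By the Riesz representation theorem, $\lambda=V\mu_\tau\ud\tau$ and $\mathbf j=u\bv\ud x\ud\tau$, where
\begin{equation}\label{eq:action}
\frac12\int_0^t\|(V,\bv)\|_\tau^2\ud\tau\le\liminf_{h\downarrow0}\sum_{1\le k\le t/h}(D_k+L_k).
\end{equation}
For smooth $g=g(x,t)$, summation by parts in the definition of $\lambda^h$ gives the distributional form of \eqref{eq:W2}, including the initial condition. The distributional form of \eqref{eq:W3} follows in the same way from
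\[
\int g\,(u_k-u_{k-1})=\int u_k\,(g-g\circ T_k)=h\int u_k\bv_k\cdot\nabla g+O(hL_k).
\]
By continuity in time, \eqref{eq:W2} and \eqref{eq:W3} hold for every $t$.

\emph{Balance of forces.} Let $\delta\Phi_k$ and $\|\cdot\|_k$ be defined with $\mu_{E_k}$ and $u_k$. For a vector field $X$ with flow $\Psi_\tau$, the pair $(\Psi_\tau(E_k),(\Psi_\tau)_\#u_k)$ lies in $\St$. The area formula and a change of variables give
\begin{equation}\label{eq:expand}
\Phi\big(\Psi_\tau(E_k),(\Psi_\tau)_\#u_k\big)=\Phi_k+\tau\,\delta\Phi_k(X)+O(\tau^2),
\end{equation}
uniformly in $k$ and $h$.

Use these deformations as competitors in step $k+1$, where $k\ge1$. The squared Wasserstein distance is at most $\int u_{k+1}|\Psi_\tau-T_{k+1}|^2$, with equality at $\tau=0$. The derivative of $D(\Psi_\tau(E_{k+1}),E_k)$ at $\tau=0$ is
\[
\frac1h\int_{E_{k+1}}\Div(s_kX)=\frac1h\int(\chi_{k+1}-\chi_k)\Div(s_kX),
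\]
because $s_k$ vanishes on $\partial E_k$. The part of this integral containing $s_k\Div X$ is $O(D_{k+1})$. Minimality therefore gives
\[
h\,\delta\Phi_{k+1}(X)+\int(\chi_{k+1}-\chi_k)\,X\cdot\nabla s_k+\frac h\kappa\int u_{k+1}\bv_{k+1}\cdot X=O(hD_{k+1}).
\]
Take $X=X(\cdot,kh)$, sum over $k$, and let $h\downarrow0$. This yields \eqref{eq:W4} integrated in time. Since $X$ is arbitrary, \eqref{eq:W4} holds for almost every $t$.

\emph{Dissipation.} Now use $(\Psi_h(E_k),(\Psi_h)_\#u_k)$ as a competitor in step $k+1$, where $k\ge1$ and $\Psi$ is the flow of $X_k=X(\cdot,kh)$. One has
\[
W_2^2((\Psi_h)_\#u_k,u_k)\le h^2\int u_k|X_k|^2+O(h^3).
\]
Together with \eqref{eq:expand} and \eqref{eq:upper}, this gives
\[
\Phi_{k+1}+D_{k+1}+L_{k+1}\le\Phi_k+h\Big(\delta\Phi_k(X_k)+\frac12\|X_k\|_k^2\Big)+o(1)h .
\]
Sum over $1\le k\le t/h-1$, add \eqref{eq:apriori} for the first step, and let $h\downarrow0$. The right hand side converges to that of \eqref{eq:W5}. By \eqref{eq:lsc} and \eqref{eq:action}, the lower limit of the left hand side is at least that of \eqref{eq:W5}, for all $t$ outside a null set that does not depend on $X$.
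\end{proof}

\section{Uniqueness}\label{s:unique}

\subsection{Comparison with a classical solution}

A \emph{classical solution} on $[0,t_*]$ consists of bounded open sets $\Omega(t)$ with smooth and smoothly varying boundaries $\Gamma(t)$, and a function $\bar u$ that is smooth and positive on $\bigcup_t\overline{\Omega(t)}\times\{t\}$, such that \eqref{eq:model} holds and the mass is $1$. Its normal velocity is denoted by $v$. In this section, $C$ depends on the classical solution.

Extend $\log\bar u$ to a smooth function with compact support on $\R^n\times[0,t_*]$. Let $s=s_{\Omega(t)}$ and $N=\nabla s$, and choose $\delta>0$ such that $s$ is smooth on $\{|s|\le2\delta\}$. Take a smooth function $\zeta$ with support in $(-\delta,\delta)$, such that $\zeta(0)=1$ and $0\le\zeta<1$ elsewhere. Take a smooth nondecreasing function $\beta$ that is the identity near $0$ and is constant on each side of $(-\delta,\delta)$. Set
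\[
\xi=\zeta(s)N,\qquad\vartheta=\beta(s).
\]
The relative energy of a weak solution is
\[
\Rel(t)=\int(1-\xi\cdot\nu)\ud\mu_t+\int_{E(t)}\Big(u\log\frac u{\bar u}-u+\bar u\Big)+\int(\chi_{E(t)}-\chi_{\Omega(t)})\vartheta .
\]
All three integrands are nonnegative. The first and third terms are of the form used in \cite{FHLS,HL}. Let $\Rel_0$ be the same expression at time $0$, evaluated for $\mu_{E_0}$, $E_0$ and $u_0$.

\begin{thm}\label{th:weakstrong}
Every weak solution satisfies $\Rel(t)\le e^{Ct}\Rel_0$ for almost every $t\le t_*$. In particular, suppose that $(E_0,u_0)=(\Omega(0),\bar u(0)\chi_{\Omega(0)})$. Then $E(t)=\Omega(t)$ and $u(t)=\bar u(t)\chi_{\Omega(t)}$ for all $t\le t_*$, and $\mu_t=\mu_{\Omega(t)}$ for almost all such $t$. On $[0,t_*]$, the discrete solutions then converge without passing to a subsequence.
\end{thm}
\begin{proof}
Let
\[
X=-\kappa\nabla\log\bar u,\qquad g=\bar u-\Div\xi+\vartheta .
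\]
By \eqref{eq:W1},
\[
\Rel(t)=|\mu_t|+\Ent(u(t))-1-\int u\log\bar u+\int_{E(t)}g-\int_{\Omega(t)}\vartheta .
\]
Use \eqref{eq:W5} with $X$, \eqref{eq:W3} with $\log\bar u$, and \eqref{eq:W2} with $g$. The function $g$ is constant outside a compact set, and is admissible by a cut-off argument because $E(t)$ and $\mu_t$ have finite measure. The velocities are eliminated with
\[
gV-\tfrac12V^2\le\tfrac12g^2,\qquad\bv\cdot X-\tfrac12|\bv|^2\le\tfrac12|X|^2 .
\]
Since $\vartheta=0$ on $\Gamma$, the result is
\begin{equation}\label{eq:rel}
\Rel(t)-\Rel_0\le\int_0^t\Big(\int Q\ud\mu_\tau+\int_E\partial_tg-\int_\Omega\partial_t\vartheta-\int u\,\mathcal R\Big)\ud\tau,
\end{equation}
where
\begin{align*}
Q(x,\nu)&=\Div X-\nu\cdot\nabla X\,\nu+\tfrac12(X\cdot\nu)^2+\tfrac12g^2,\\
\mathcal R&=\partial_t\log\bar u+X\cdot\nabla\log\bar u+\Div X=\frac{\partial_t\bar u-\kappa\Delta\bar u}{\bar u}.
\end{align*}

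The function $\mathcal R$ vanishes on $\overline\Omega$, so $|\mathcal R|\le C\vartheta^+$. Moreover, $u\le(u\log\frac u{\bar u}-u+\bar u)+(e-1)\bar u$. Hence
\begin{equation}\label{eq:bulk}
\int u\,|\mathcal R|\le C\Rel .
\end{equation}

Next, let $A$ be a smooth vector field with compact support such that, on $\{|s|\le\delta\}$,
\[
A=Q(x,N)N+(I-N\otimes N)\nabla_\nu Q(x,N).
\]
On this set, the function $\nu\mapsto Q(x,\nu)-A\cdot\nu$ on $\Sph$ vanishes at $\nu=N$ together with its gradient. It is therefore bounded by $C|\nu-N|^2\le4C(1-\xi\cdot\nu)$. Outside this set it is bounded, and $\xi=0$. By \eqref{eq:W1},
\begin{equation}\label{eq:surface}
\int Q\ud\mu_\tau\le C\Rel+\int_E\Div A .
\end{equation}
It remains to show that $Z:=\Div A+\partial_tg$ satisfies
\begin{equation}\label{eq:Z}
Z=0\ \text{ on }\Gamma,\qquad\int_\Omega Z=\int_\Omega\partial_t\vartheta .
\end{equation}
Indeed, then $|Z|\le C|\vartheta|$, and $\int_EZ-\int_\Omega\partial_t\vartheta=\int(\chi_E-\chi_\Omega)Z\le C\Rel$. With \eqref{eq:rel}--\eqref{eq:surface}, Gronwall's lemma gives the estimate.

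Near $\Gamma$, put $b=X\cdot N$ and $\nabla^\top b=\nabla b-(\partial_Nb)N$. Since $\nabla N$ is symmetric and $\partial_NN=0$,
\begin{align*}
A&=\big(\Div X+\partial_Nb+\tfrac12(g^2-b^2)\big)N-\partial_NX-\nabla b+\partial_XN+bX\\
&=A^0+(\Delta s+b)X-\nabla^\top b+\tfrac12(g^2-b^2)N,
\end{align*}
where $A^0_i=\sum_j\partial_j(N_iX_j-X_iN_j)$ is divergence free. On $\Gamma$, the two boundary conditions in \eqref{eq:model} read $b=v$ and $\bar u-\Delta s=v$. Also $\Div\xi=\Delta s$ on $\Gamma$, since $\zeta'(0)=0$, and so $g=v$ there. Hence the functions
\[
k=\Delta s+b-\bar u,\qquad\psi=g-\bar u+\Delta s=g-b+k
\]
vanish on $\Gamma$. Using $\Div(\bar uX)=-\partial_t\bar u$ on $\overline\Omega$, one finds on $\Gamma$
\[
\Div A=-\partial_t\bar u+v\,\partial_Nk-\Delta_\Gamma v+v\,\partial_N(g-b)=-\partial_t\bar u-\Delta_\Gamma v+v\,\partial_N\psi .
\]
On the other hand, $-\partial_ts$ is the extension of $v$ that is constant along normals, so $\partial_t\Delta s=-\Delta_\Gamma v$ on $\Gamma$. Since $\psi$ vanishes on the moving boundary, $\partial_t\psi=-v\,\partial_N\psi$ there. Thus, on $\Gamma$,
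\[
\partial_tg=\partial_t\bar u+\Delta_\Gamma v-v\,\partial_N\psi,
\]
which proves the first part of \eqref{eq:Z}. For the second part,
\[
\int_\Omega\Div A=\int_\Gamma Q(x,N)=\int_\Gamma(\Div_\Gamma X+v^2)=\int_\Gamma(\Delta s+v)v=\int_\Gamma\bar uv .
\]
Conservation of mass gives $\int_\Omega\partial_t\bar u=-\int_\Gamma\bar uv$, and $\int_\Omega\Div\partial_t\xi=\int_\Gamma\partial_t\xi\cdot N=0$. This proves \eqref{eq:Z}.

If the initial data agree, then $\Rel_0=0$, and $\Rel(t)=0$ for almost every $t$. The last two terms of $\Rel$ identify $E(t)$ and $u(t)$, for all $t$ by continuity. The first term shows that $\mu_t$ is concentrated on $\{x\in\Gamma(t),\ \nu=N\}$, and then \eqref{eq:W1} gives $\mu_t=\mu_{\Omega(t)}$. The last claim follows because all subsequential limits in Theorem \ref{th:existence} agree on $[0,t_*]$.
\end{proof}

\subsection{Touching cells}

It remains to show that the classical solution cannot be dropped from Theorem \ref{th:weakstrong}. A \emph{flat flow} is an $L^1$ limit point, as $h\downarrow0$, of the scheme in which $G_{k+1}$ minimizes $P(G)+\frac1h\int_Gs_{G_k}$. The following is the case of zero forcing of a theorem of Julin and Niinikoski \cite[Theorem 1.1]{JN}, proved earlier for $n=2$ in \cite{FJM}. If $E_0\subset\R^n$ is the union of two externally tangent balls of equal radius, then every flat flow $G(t)$ starting at $E_0$ satisfies $|G(t)\setminus E_0|>0$ for all small $t>0$.

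\begin{thm}\label{th:nonunique}
Let $n\ge2$ and $\kappa>0$. Let $E_0$ be the union of two externally tangent balls of radius $r$, where $2(n-1)|B_1|r^{n-1}=1$, and let $u_0=\frac{n-1}r\chi_{E_0}$. Then there are at least two weak solutions starting at $(E_0,u_0)$.
\end{thm}
\begin{proof}
With $\mu_t=\mu_{E_0}$ and $u(t)=u_0$, one has $\delta\Phi_t=0$. So the constant curve is a weak solution, with $V=0$ and $\bv=0$.

Now consider discrete solutions starting at $(E_0,u_0)$ itself. It is shown by induction that the scheme without solute has a solution with $G_0=E_0$ and $G_k\subset E_k$. If $G_k\subset E_k$, then $s_{E_k}\le s_{G_k}$. Let $G$ be a minimizer of $P(G)+\frac1h\int_Gs_{G_k}$. Comparing $(E_{k+1},u_{k+1})$ with $(E_{k+1}\cup G,u_{k+1})$, and using submodularity of the perimeter,
\[
P(G\cap E_{k+1})-P(G)\le P(E_{k+1})-P(E_{k+1}\cup G)\le\frac1h\int_{G\setminus E_{k+1}}s_{G_k}.
\]
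Hence $G_{k+1}:=G\cap E_{k+1}$ is also a minimizer, which completes the induction.

Passing to a subsequence, and using the compactness of the scheme without solute \cite{ATW,LS}, Theorem \ref{th:existence} gives a weak solution for which $E(t)$ contains a flat flow starting at $E_0$. By the result quoted above, this solution is not constant.
\end{proof}

\begin{rem}
If the two balls are moved apart by any small distance, they form a stationary classical solution. By Theorem \ref{th:weakstrong}, this is the only weak solution with these data. The limit of the scheme therefore does not depend continuously on the initial state, so the contraction estimate of \cite{Zaal} does not extend to general cells either.
\end{rem}

\end{document}
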